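\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sing}{\mathop{\rm Sing}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\begin{document}

\begin{center}
\large\bf An elementary proof of birational superrigidity\\
for finite covers of the projective space
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}\small
We give a short proof of Pukhlikov's theorem that the $d$-sheeted Fano
covers of ${\mathbb P}^M$ of index 1, $d\geqslant 5$, are birationally
superrigid outside a closed set of codimension at least
$\frac12(M-4)(M-5)+1$ in their parameter space. We differentiate the
equation of a mobile divisor and apply a B\'ezout inequality, proved by
counting monomials. No form of the $4n^2$- or $8n^2$-inequality, no
hypertangent divisors, no inversion of adjunction and no vanishing theorems
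are used, and nothing is assumed at non-singular points.

Bibliography: 17 titles.
\end{quote}

\noindent 14E05, 14E07

\section*{Introduction}

{\bf 0.1. Statement of the main result.} We work over ${\mathbb C}$. Take
integers $d\geqslant 5$, $l\geqslant 2$ and put
$$
M=(d-1)l,\qquad D=dl=M+l.
$$
Give the variables $x_0,\dots,x_M$ weight 1 and the variable $\xi$ weight
$l$. Let ${\cal F}$ be the affine space of the polynomials
$$
F=\xi^d+A_1(x_*)\xi^{d-1}+\dots+A_d(x_*),
$$
where $A_i$ is a form of degree $il$. Each of them defines a hypersurface $V$
in $\overline{\mathbb P}={\mathbb P}(1^{M+1},l)$, and we also write
$V\in{\cal F}$. Forgetting $\xi$ gives a finite morphism
$\pi\colon V\to{\mathbb P}^M$ of degree $d$. Let $H$ be the pull back of the
hyperplane class.

{\bf Theorem 0.1} (Pukhlikov \cite{P19}){\bf .} {\it The space ${\cal F}$
contains a Zariski open set ${\cal F}_{\rm reg}$ with the following
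properties:

{\rm (i)} its members are factorial terminal Fano varieties of index 1,

{\rm (ii)} its complement has codimension at least $\frac12(M-4)(M-5)+1$,

{\rm (iii)} its members are birationally superrigid.}

Our set ${\cal F}_{\rm reg}$ is not the one constructed in \cite{P19}. It
consists of all $V$ that have at most quadratic singularities of rank
$\geqslant 7$ and satisfy $\dim\Sing V\leqslant 1$. The pair $(d,l)=(5,2)$,
set apart in \cite{P19}, needs no separate treatment. Since we impose no
conditions at non-singular points, the proof also gives

{\bf Corollary 0.1.} {\it Every non-singular $V\in{\cal F}$ is birationally
superrigid.}\vspace{0.2cm}

{\bf 0.2. The structure of the paper.} In \S 1 we define
${\cal F}_{\rm reg}$, prove the claim (ii) and bound the multiplicity of a
divisor along a curve.

In \S 2 we measure the orders of differential forms along an exceptional
divisor $E$ over $V$. This completes the proof of the claim (i). It also
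attaches to $E$ a sequence of weights. The discrepancy of $E$ bounds their sum
from above, and a B\'ezout inequality bounds their products from below.

In \S 3 we prove the claim (iii). If $E$ is a maximal singularity of a mobile
linear system, then the derivatives of the equation of a member of the system
still vanish to a high order along $E$, but have few common zeros. So the
products of the weights are large, too large for their sum.

Besides textbook algebraic geometry, we quote two results: Grothendieck's
factoriality theorem and the Noether--Fano criterion. They are stated in
Subsections 1.1 and 3.1.\vspace{0.2cm}

{\bf 0.3. Historical remarks.} The method of maximal singularities comes from
\cite{IM}. For cyclic covers see \cite{Ch,P04}. The proof of Theorem 0.1 in
\cite{P19} relies on the $8n^2$-inequality \cite[Chapter 2]{P13}, on the
$4n^2$-inequality for complete intersection singularities \cite{P17} and on
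hypertangent divisors. It imposes conditions on the Taylor expansion of $F$ at
every point and distinguishes four local cases. Zhuang \cite{Zh} and Liu and
Zhuang \cite{LZ} avoid such conditions for complete intersections of large
dimension in the ordinary projective space; see also Koll\'ar's account
\cite{K} of the case of hypersurfaces. Their method combines multiplicity
bounds for cycles of codimension 2, inversion of adjunction, Nadel vanishing
and estimates of colengths of ideals.

Several ideas below are borrowed. The count for the rank condition in
Proposition 1.2 is the one made in \cite{P19}. Proposition 1.3 is Pukhlikov's
multiplicity bound \cite{P02}, \cite[Chapter 2]{P13}, and its proof is his
residual curve argument, adapted to $\overline{\mathbb P}$. Proposition 2.2 is
modelled on the inequalities of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}
and of Demailly and Pham \cite{DP}. These authors degenerate to monomial ideals
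and use the semicontinuity of the log canonical threshold, whereas we reach the
leading monomial by differentiation. Differentiating a section of high
vanishing order is a familiar device, see \cite{Fa,EKL}. The number $a+j$ in
\S 2 is the Mather discrepancy \cite{dFEI}.

\section{Regular varieties}

In Subsection 1.1 we define the set ${\cal F}_{\rm reg}$ and describe the
divisors on its members. In Subsection 1.2 we estimate the codimension of its
complement. Subsection 1.3 contains the multiplicity bound.\vspace{0.2cm}

{\bf 1.1. The regularity conditions.} Put $m=M+1\geqslant 9$, write $x_m=\xi$
and $F_i=\partial F/\partial x_i$ for $i=0,\dots,m$. We will work with the
graded ring
$$
S={\mathbb C}[x_0,\dots,x_m]/(F)
$$
and the affine cone $X=\mathop{\rm Spec}S$, of dimension $m$. The only common
zero of $x_0,\dots,x_M$ on $X$ is the vertex $0$, so
$X\setminus\{0\}\to V$ is a locally trivial ${\mathbb C}^*$-bundle. For every
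$F\in{\cal F}$, reduced or not, put
$\Sing V=\{F_0=\dots=F_m=0\}\subset V$.

{\bf Definition 1.1.} We call $V$ {\it regular}, and write
$V\in{\cal F}_{\rm reg}$, if

(R1) the Hessian matrix of $F$ has rank $\geqslant 7$ at every point of
$\Sing V$,

(R2) $\dim\Sing V\leqslant 1$.

Where $x_0\neq 0$, we have $F=x_0^Df(z_1,\dots,z_M,y)$ with $z_i=x_i/x_0$ and
$y=\xi/x_0^l$. At a singular point the Hessians of $F$ and $f$ have equal
ranks, so (R1) says that the singularities are quadratic of rank
$\geqslant 7$.

{\bf Proposition 1.1.} {\it A regular $V$ is a factorial variety, on which
every effective divisor is cut out by a homogeneous element of $S$. Moreover,
$\mathop{\rm Pic}V={\mathbb Z}H$ and $K_V=-H$.}

{\bf Proof.} Grothendieck's theorem \cite{CL} says that a local complete
intersection ring is factorial if it is factorial in codimension
$\leqslant 3$. As $\dim\Sing X\leqslant 2$, it applies to all local rings of
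$X$. Being normal and connected, $X$ is irreducible. A homogeneous prime ideal
of height 1 in $S$ is principal at the vertex, hence principal by the graded
Nakayama lemma. This gives the claims about divisors. By adjunction,
$K_V=(D-M-1-l)H=-H$. Q.E.D.\vspace{0.2cm}

{\bf 1.2. Codimension of the non-regular set.} The claim (ii) of Theorem 0.1
is contained in

{\bf Proposition 1.2.} {\it Each of the conditions {\rm (R1), (R2)} fails on a
closed subset of ${\cal F}$ of codimension at least $\binom{M-4}{2}+1$.}

{\bf Proof.} Both subsets are closed, because $\overline{\mathbb P}$ is proper
and the dimension of fibres is semicontinuous.

Consider (R1). Fix a point $o$, say in the chart $x_0\neq 0$. The 2-jet of $f$
at $o$ is arbitrary, since the coefficients of $f$ in degrees $\leqslant 2$
are. A singularity at $o$ imposes $M+2$ conditions, and the quadratic forms of
rank $\leqslant 6$ in $M+1$ variables have codimension $\binom{M-4}{2}$. The
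point $o$ depends on $M+1$ parameters, and the estimate follows.

Now let ${\cal C}$ be an irreducible component of the set where (R2) fails. It
is invariant under the connected group $GL_{M+1}$, acting on $x_0,\dots,x_M$.
Choose $F\in{\cal C}$ with the least value of
$\sigma=\dim\Sing V\geqslant 2$. By Bertini's theorem, after a general change
of coordinates the section $V\cap\{x_0=\dots=x_\sigma=0\}$ is non-singular or
empty. Thus the polynomial
$$
G(x_{\sigma+1},\dots,x_m)=\lim_{t\to 0}
F(tx_0,\dots,tx_\sigma,x_{\sigma+1},\dots,x_m)
$$
has no critical points except the origin, and it belongs to ${\cal C}$. Let
$P(x_0,\dots,x_\sigma)$ be a non-zero form of degree $D$. The singular locus
of $\{G+P=0\}$ is that of $\{P=0\}\subset{\mathbb P}^\sigma$. Its dimension is
less than $\sigma$, so $G+P\notin{\cal C}$. We have found an affine subspace
of dimension $\binom{D+\sigma}{\sigma}$ that meets ${\cal C}$ in exactly one
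point. Hence the codimension of ${\cal C}$ is at least
$\binom{D+\sigma}{\sigma}\geqslant\binom{D+2}{2}>\binom{M-4}{2}$.
Q.E.D.\vspace{0.2cm}

{\bf 1.3. Multiplicities along curves.} From now on $V$ is regular.

{\bf Proposition 1.3.} {\it Let $s\in S$ be a non-zero homogeneous element of
degree $n$, and $C\subset V\setminus\Sing V$ an irreducible complete curve. If
the divisor of $s$ has multiplicity $\geqslant\mu$ at every point of $C$, then
$\mu\leqslant n$.}

{\bf Proof.} Take a general vector $c\in{\mathbb C}^{M+1}$, a general form
$\gamma(x_*)$ of degree $l-1$ and a new variable $t$ of weight 1. Define
$\psi$ and $G$ by
$$
\psi(x_*,\xi,t)=(x_*+tc,\ \xi+t\gamma(x_*)),\qquad F\circ\psi=F+tG.
$$
The polynomial $G$ is homogeneous of degree $D-1$, and contains $t^{D-1}$ with
the coefficient $F(c,\gamma(0))$, which is non-zero as $\xi$ does not divide
$F$. So the equation $G=0$ defines a curve $R$ in the total space of
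${\cal O}_C(H)$, finite and flat of degree $D-1$ over $C$. As the point of
${\mathbb P}^M$ given by $c$ is not on $\pi(C)$, we get a morphism
$\psi\colon R\to V$, and $\psi^*H$ has degree $N=(D-1)(H\cdot C)$.

Fix a point $o\in X\setminus\{0\}$ over $C$. As $c$ and $\gamma$ vary, the
polynomials
$$
G|_{t=0}=c_0F_0+\dots+c_MF_M+\gamma F_m
$$
cut out on $C$ a linear system of degree $N$. It has no base points, since $C$
avoids $\Sing V$. Hence $G(o,0)\neq 0$ and, by Bertini's theorem, $R$ contains
$N$ distinct points with $t=0$. These points are mapped into $C$.

For every $t\neq 0$ the map $(c,\gamma)\mapsto\psi(o,t)$ is an affine
surjection onto ${\mathbb C}^{m+1}$, where $\{F=s=0\}$ has codimension 2. So
for general $(c,\gamma)$ no point $\psi(o,t)$ with $t\neq 0$ lies in that set.
Thus $\psi^*s$ has no zeros on one fibre of $R\to C$, and therefore vanishes
on no component of $R$. It has $nN$ zeros, counted with multiplicities, and
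each of the $N$ points with $t=0$ contributes at least $\mu$. Q.E.D.

\section{Orders of differential forms}

Throughout this section $\varphi\colon\widetilde V\to V$ is a resolution of
singularities and $E\subset\widetilde V$ is an exceptional prime divisor with
discrepancy $a=a(E,V)$. In Subsection 2.1 we extend the valuation $\ord_E$ to
differential forms. In Subsection 2.2 we estimate $a$, and in Subsection 2.3
we prove the B\'ezout inequality.\vspace{0.2cm}

{\bf 2.1. The logarithmic order.} Pull back $\varphi$ and $E$ along the bundle
$X\setminus\{0\}\to V$. We get a prime divisor $\widehat E$ over $X$ with the
same discrepancy $a$. Let $v$ be its valuation and $B\subset X$ its centre,
which is the cone over $\varphi(E)$. Then $\dim B\leqslant m-2$ and
$v\geqslant 0$ on $S$. For a homogeneous $s\in S$, the number $v(s)$ is the
order along $E$ of the pull back of the divisor of $s$.

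Take local coordinates $t_1,\dots,t_m$ at a point of $\widehat E$, such that
$\widehat E=\{t_1=0\}$. Expand a rational $p$-form $\omega$ on $X$ in the
exterior products of
$$
\dd t_1/t_1,\ \dd t_2,\ \dots,\ \dd t_m,
$$
and let $v(\omega)$ be the least value of $v$ on the coefficients. For a
rational function $h$ we clearly have $v(h\omega)=v(h)+v(\omega)$ and
\begin{equation}\label{rules}
v(\dd h)\geqslant v(h),\qquad
v(\omega\wedge\eta)\geqslant v(\omega)+v(\eta).
\end{equation}

{\bf Lemma 2.1.} {\it If $h_1,\dots,h_p\in S$ and $p>\dim B$, then
$v(\dd h_1\wedge\dots\wedge\dd h_p)\geqslant 1$.}

{\bf Proof.} The form is regular. Its restriction to $\widehat E$ is pulled
back from $B$, so it is zero. Hence each term of its expansion in
$\dd t_1,\dots,\dd t_m$ contains either $t_1$ or
$\dd t_1=t_1\cdot\dd t_1/t_1$ as a factor. Q.E.D.\vspace{0.2cm}

{\bf 2.2. The discrepancy.} By a {\it coordinate $p$-form} we mean a product
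of $p$ of the forms $\dd x_0,\dots,\dd x_m$, restricted to $X$. The canonical
sheaf of $X$ is generated by the residue form $\Omega$, and the coordinate
$m$-form that omits $\dd x_i$ equals $\pm F_i\Omega$. By the definition of the
discrepancy, $v(\Omega)=a+1$. Put
$$
j=\min_i v(F_i),\qquad
e=\min\{v(\eta)\mid\eta\mbox{ is a coordinate $(m-1)$-form}\}.
$$
The least order of a coordinate $m$-form is then $a+1+j$. By Lemma 2.1 and
(\ref{rules}),
\begin{equation}\label{e}
1\leqslant e\leqslant a+1+j.
\end{equation}
Note that $j>0$ exactly when $B\subset\Sing X$, and in that case
$\dim B\leqslant 2$ by (R2).

{\bf Proposition 2.1.} {\it We have $a>0$ and $a\geqslant 5j$.}

{\bf Proof.} If $j=0$, then $V$ is non-singular at the general point of
$\varphi(E)$, so $a>0$. Let $j>0$ and pick $o\in B\setminus\{0\}$. By (R1),
seven of the $F_i$ have independent differentials at $o$. Complete them to
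$m+1$ polynomials whose differentials form a basis at
$o\in{\mathbb C}^{m+1}$. Every coordinate $m$-form is a combination of
products of $m$ of these differentials, with coefficients regular at $o$. In
each product we can select six factors $\dd F_i$, each of order $\geqslant j$.
The product of the other $m-6>\dim B$ factors has order $\geqslant 1$ by
Lemma 2.1. Thus $a+1+j\geqslant 6j+1$. Q.E.D.

So $V$ is terminal. Together with Proposition 1.1, this proves the claim (i)
of Theorem 0.1.\vspace{0.2cm}

{\bf 2.3. A B\'ezout inequality.} For algebraically independent elements
$u_1,\dots,u_m\in S$, not necessarily homogeneous, put $b_0=0$ and
$$
b_p=v(\dd u_1\wedge\dots\wedge\dd u_p),\qquad w_p=b_p-b_{p-1}.
$$
We call the $w_p$ the {\it weights}. They are non-negative by (\ref{rules}).
For a valuation that is monomial in the $u_p$ they would be the numbers
$v(u_p)$.

{\bf Proposition 2.2.} {\it Let $\dim B<r<m$ and $k=m-r$. Suppose that
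$u_1,\dots,u_r$ are homogeneous of degree 1, that $g_1,\dots,g_k\in S$ are
homogeneous with $v(g_i)>0$, and that the vertex is the only common zero of
$u_1,\dots,u_r,g_1,\dots,g_k$ on $X$. Then}
$$
\prod_{i=1}^k\frac{v(g_i)}{\deg g_i}\leqslant d\cdot w_{r+1}\cdots w_m.
$$

{\bf Proof.} As $r>\dim B$, a non-zero polynomial in $u_1,\dots,u_r$ vanishes
on $B$. So $v$ is non-trivial on the field ${\mathbb C}(u_1,\dots,u_r)$ and
defines in it a discrete valuation ring ${\cal O}$. Let $\tau$ be the value of
$v$ on a uniformizer. Let $L\subset{\mathbb C}(X)$ be the ${\cal O}$-module
generated by $S$. For $T>0$ we estimate in two ways the length $\ell(T)$ of
the ${\cal O}$-module
$$
Q=L/\{h\in L\mid v(h)\geqslant T\}.
$$
We write $y_+=\max(y,0)$.

{\it The upper bound.} By the weighted B\'ezout theorem, the algebra
$S/(u_1,\dots,u_r,g_1,\dots,g_k)$ has dimension $N=d\prod\deg g_i$. By the
graded Nakayama lemma, $S$ has $N$ generators $s_1,\dots,s_N$ as a module over
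${\mathbb C}[u_1,\dots,u_r,g_1,\dots,g_k]$. So $Q$ is generated over
${\cal O}$ by the elements $s_qg_1^{\beta_1}\cdots g_k^{\beta_k}$, on which
$v\geqslant\sum\beta_iv(g_i)$. Adding up the lengths of the cyclic modules
that they generate, we get
\begin{equation}\label{upper}
\tau\,\ell(T)\leqslant N\sum_{\beta\in{\mathbb Z}_{\geqslant 0}^k}
\Bigl(T+\tau-\sum_i\beta_iv(g_i)\Bigr)_+.
\end{equation}

{\it The lower bound.} For $h\in{\mathbb C}(u_1,\dots,u_p)$ we have
$$
\dd u_1\wedge\dots\wedge\dd u_{p-1}\wedge\dd h=
\frac{\partial h}{\partial u_p}\,\dd u_1\wedge\dots\wedge\dd u_p,
$$
so that $v(h)\leqslant v(\partial h/\partial u_p)+w_p$ by (\ref{rules}). Order
the monomials $u^\alpha=u_{r+1}^{\alpha_{r+1}}\cdots u_m^{\alpha_m}$
lexicographically, comparing first $\alpha_m$, then $\alpha_{m-1}$, and so on.
Let $h\in{\cal O}[u_{r+1},\dots,u_m]$ have the leading term $cu^\alpha$.
Differentiate it $\alpha_m$ times in $u_m$. The result does not contain $u_m$,
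so the estimate with $p=m-1$ applies to it. Differentiate it $\alpha_{m-1}$
times in $u_{m-1}$, and continue. We end with $c\prod\alpha_p!$, and therefore
\begin{equation}\label{lead}
v(h)\leqslant v(c)+\sum_{p>r}\alpha_pw_p.
\end{equation}

Now take any finite set of monomials and build a chain of submodules of $Q$ by
adjoining them one at a time, in increasing order. Adjoining $u^\alpha$
produces a cyclic quotient. If $c\in{\cal O}\setminus\{0\}$ annihilates that
quotient, then some $h$ with the leading term $cu^\alpha$ has
$v(h)\geqslant T$, and $v(c)\geqslant T-\sum\alpha_pw_p$ by (\ref{lead}).
Consequently,
\begin{equation}\label{lower}
\tau\,\ell(T)\geqslant\sum_{\alpha\in{\mathbb Z}_{\geqslant 0}^k}
\Bigl(T-\sum_{p>r}\alpha_pw_p\Bigr)_+.
\end{equation}

Since $\ell(T)$ is finite by (\ref{upper}), the weights $w_{r+1},\dots,w_m$
are positive. As $T\to\infty$, the right hand sides of (\ref{lower}) and
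(\ref{upper}) are asymptotic to the corresponding integrals, that is, to
$$
\frac{T^{k+1}}{(k+1)!\,w_{r+1}\cdots w_m}\qquad\mbox{and}\qquad
\frac{N\,T^{k+1}}{(k+1)!\,v(g_1)\cdots v(g_k)}.
$$
Hence $v(g_1)\cdots v(g_k)\leqslant Nw_{r+1}\cdots w_m$. Q.E.D.

\section{Birational superrigidity}

It remains to prove the claim (iii) of Theorem 0.1. In Subsection 3.1 we
assume that it fails and obtain a maximal singularity. In Subsection 3.2 we
construct the elements $g_i$ for Proposition 2.2, and in Subsection 3.3 we
reach a contradiction.\vspace{0.2cm}

{\bf 3.1. Maximal singularities.} The Noether--Fano criterion
\cite[Chapter 2]{P13} reads as follows. If a factorial terminal Fano variety
$V$ with $\mathop{\rm Pic}V={\mathbb Z}K_V$ is not birationally superrigid,
then there are a linear system $\Sigma\subset|-nK_V|$, $n\geqslant 1$, without
fixed components, a resolution $\varphi\colon\widetilde V\to V$ and an
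exceptional prime divisor $E\subset\widetilde V$, such that
\begin{equation}\label{NF}
\nu:=\frac1n\ord_E\varphi^*\Sigma>a(E,V).
\end{equation}
Suppose that a regular $V$ admits such $\Sigma$ and $E$, and keep the notation
of \S 2. Let $g_1,g_2\in S$ be the equations of two general members of
$\Sigma$. They have degree $n$, their common zeros have codimension 2 in $X$,
and $v(g_1)=v(g_2)=n\nu$. By Proposition 2.1, $j<\nu/5$. Define $\varepsilon$
by
$$
(D-1)\varepsilon=\nu+e-a-1.
$$
By (\ref{e}) and (\ref{NF}), the right hand side is positive and at most
$\nu+j$. In particular, $0<\varepsilon\leqslant\nu$.\vspace{0.2cm}

{\bf 3.2. Differentiating a mobile divisor.} The next statement takes the
place of the hypertangent divisors.

{\bf Proposition 3.1.} {\it There is a linear space $\Lambda\subset S$ of
homogeneous elements of the same positive degree, such that
$v(g)\geqslant\varepsilon\deg g$ for all non-zero $g\in\Lambda$, and the set
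$Z\subset X$ of the common zeros of $\Lambda$ has dimension at most 3.}

{\bf Proof.} For $i\neq i'$ the vector field
$$
\theta=F_i\frac{\partial}{\partial x_{i'}}-
F_{i'}\frac{\partial}{\partial x_i}
$$
annihilates $F$, so it is a derivation of $S$. It is homogeneous, of positive
degree not exceeding $D-2$. If $\eta$ is the coordinate $(m-1)$-form that omits
$\dd x_i$ and $\dd x_{i'}$, then $\dd h\wedge\eta=\pm\theta(h)\Omega$. By
(\ref{rules}),
$$
v(\theta(h))\geqslant v(h)+e-a-1=v(h)+(D-1)\varepsilon-\nu.
$$
So applying $\theta$ lowers the number $v(h)-\varepsilon\deg h$ by at most
$\nu-\varepsilon$. For $h=g_1$ this number is $n(\nu-\varepsilon)$. Hence
every non-zero element $g$ obtained from $g_1$ by applying at most $n$ such
derivations satisfies $v(g)\geqslant\varepsilon\deg g$. Raise these finitely
many elements, including $g_1$, to powers of a common degree, and let
$\Lambda$ be the span of the powers.

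At a non-singular point of $X$ the fields $\theta$ span the tangent space. If
$g_1$ has multiplicity $q\leqslant n$ at such a point, then one of its
$q$-fold derivatives does not vanish there. So $g_1$ has multiplicity
$\geqslant n+1$ at every point of $Z\setminus\Sing X$. If the cone $Z$ had
dimension $\geqslant 4$, its image in $V$ would contain a threefold. By (R2),
two general members of $|H|$ would cut out on that threefold a curve disjoint
from $\Sing V$. This contradicts Proposition 1.3. Q.E.D.

Since $\varepsilon>0$, we have $B\subset Z$. Put
$$
r=3\ \mbox{ if }j>0,\qquad r=4\ \mbox{ if }j=0,\qquad k=m-r.
$$
Then $r>\dim B$ and $r\geqslant\dim Z$. Choose general elements
$g_3,\dots,g_k\in\Lambda$. No subvariety of dimension greater than $r$ lies in
$Z$, so each of them lowers the dimension by one, and the set
$\{g_1=\dots=g_k=0\}\subset X$ has dimension $r$.\vspace{0.2cm}

{\bf 3.3. Exclusion of the maximal singularity.} Let $u_1,\dots,u_{m-2}$ be
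general linear combinations of $x_0,\dots,x_M$, and let $u_{m-1},u_m$ be
general linear combinations of $x_0,\dots,x_M,\xi$.

For $p\in\{m-1,m\}$ the form $\dd u_1\wedge\dots\wedge\dd u_p$ lies in the
${\mathbb C}$-span of the coordinate $p$-forms, and each coordinate $p$-form
arises from a special choice of the $u_i$ (put $\xi$ last). The forms of
non-minimal order make up a linear subspace of this span. So for a general
choice the order is minimal:
$$
b_{m-1}=e,\qquad b_m=a+1+j.
$$
In particular, $u_1,\dots,u_m$ are algebraically independent, and
\begin{equation}\label{sum}
w_m+(D-1)\varepsilon=\nu+j.
\end{equation}

As $|H|$ is free, each of the two collections $u_1,\dots,u_{m-2},g_1,g_2$ and
$u_1,\dots,u_r,g_1,\dots,g_k$ has the vertex as its only common zero.
Proposition 2.2, applied to them, gives
\begin{equation}\label{two}
\nu^2\leqslant d\,w_{m-1}w_m,\qquad
\nu^2\varepsilon^{k-2}\leqslant d\,w_{r+1}\cdots w_m.
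\end{equation}

The rest is arithmetic. Put $\lambda=l+r$, so that $\lambda+(k-2)=D-1$. We
have
\begin{equation}\label{num}
d\lambda(\nu+j)^2\leqslant 4(D-1)\nu^2.
\end{equation}
Indeed, for $j=0$ this means that $d(3l-4)\geqslant 4$. For $j>0$ we use
$\nu+j<\frac65\nu$, and it is enough that $d(16l-27)\geqslant 25$. Both
inequalities hold for $d\geqslant 5$, $l\geqslant 2$.

By (\ref{sum}), $4w_m(D-1)\varepsilon\leqslant(\nu+j)^2$, and then (\ref{num})
yields $d\lambda\varepsilon w_m\leqslant\nu^2$. Substitute this into
(\ref{two}) and cancel $w_m>0$:
$$
\frac{w_{m-1}}{\lambda}\geqslant\varepsilon,\qquad
w_{r+1}\cdots w_{m-2}\cdot\frac{w_{m-1}}{\lambda}\geqslant\varepsilon^{k-1}.
$$
Consider the $k-2$ numbers $w_{r+1},\dots,w_{m-2}$ together with $\lambda$
copies of $w_{m-1}/\lambda$. The product of these $D-1$ numbers is at least
$\varepsilon^{D-1}$. By the inequality between the arithmetic and geometric
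means, their sum is at least $(D-1)\varepsilon$. Now add $w_m$, use
(\ref{sum}), and note that $b_r\geqslant 1$ by Lemma 2.1:
$$
\nu+j\leqslant w_{r+1}+\dots+w_m=b_m-b_r\leqslant a+j.
$$
This contradicts (\ref{NF}). Theorem 0.1 and Corollary 0.1 are proved.

{\bf Remark 3.1.} The argument also applies when $l=1$ and $V$ is
non-singular, that is, to any non-singular hypersurface of degree $d=D=m$ in
${\mathbb P}^m$, $m\geqslant 4$. Here $j=0$ and Proposition 1.3 gives
$\dim Z\leqslant 1$, so we may take $r=2$. Then $\lambda=3$, and (\ref{num})
becomes $3m\leqslant 4(m-1)$, which is true. This recovers the birational
superrigidity of these hypersurfaces, first proved for $m=4$ in \cite{IM} and
completed for all $m$ by de Fernex \cite{dF}; see \cite{K} for the history.

\end{document}
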